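\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\ind{\mathbf{1}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cW{\mathcal{W}}
\def\cD{\mathcal{D}}
\def\dtv{d_{\mathrm{TV}}}
\def\dw{d_{\mathrm{W}}}

\begin{document}
\title[The whole-genome limit of diploid exchangeable models]{The coalescent with recombination as the whole-genome limit of diploid exchangeable population models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coalescent with recombination is derived by averaging over pedigrees, for a piece of genome whose map length shrinks as the population grows. It is applied to entire chromosomes, all inherited through one pedigree. We prove a limit theorem that covers this use. For the diploid exchangeable models of Birkner, Liu and Sturm (2018), we couple the gene trees of a sample along an infinitely long chromosome with those of Hudson's coalescent with recombination. The latter are independent of the pedigree, and the expected distance between the two trees at a locus tends to zero uniformly over all loci. For samples of size at least three, such a coupling exists if and only if the genealogy at one locus converges to Kingman's coalescent. No relation between genome length and population size is needed.

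As a consequence, the sequence data of the two models can be made to agree at all but a vanishing fraction of the segregating sites.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Birkner, Liu and Sturm \cite{BLS} determined the limiting genealogy at a single locus for a general class of diploid population models. Present-day data consist of whole genomes, and the standard model for them is Hudson's coalescent with recombination \cite{Hudson,GM}. Its derivation assumes that a crossover in the region under study is about as rare as the coalescence of two given lineages. A real chromosome has a crossover in a positive fraction of all meioses. Moreover, all its loci share a pedigree, which the derivation averages out. We show that the approximation nevertheless holds along a genome of any length and conditionally on the pedigree, under the condition that is already necessary at one locus.

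We work in the setting of \cite{BLS}. Generations $g=0,1,\dots$ are counted backwards in time and consist of $N$ individuals each. Individuals $i$ and $j$ of generation $g+1$ have $V_{i,j}$ common children in generation $g$. The array $(V_{i,j})$ is symmetric, has zero diagonal and satisfies $\sum_{i<j}V_{i,j}=N$. Its law is invariant under relabelling the parents, and different generations use independent copies of it. Children receive their labels in uniformly random order. Each child has two chromosomes, one from each parent, ordered by a fair coin. We call this record of parentage the \emph{pedigree} $\cP_N$.

Let $V_i=\sum_jV_{i,j}$ and $(v)_k=v(v-1)\cdots(v-k+1)$. Two genes in distinct individuals coalesce in one generation with probability
\begin{equation}\label{eq:cN}
c_N=\frac{\EE[(V_1)_2]}{8(N-1)},
\end{equation}
and we always assume $c_N\to0$. The condition for a Kingman limit at one locus is M\"ohle's criterion \cite{Mohle,BLS},
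\begin{equation}\label{eq:Mohle}
\lim_{N\to\infty}\frac{\EE[(V_1)_3]}{N^2c_N}=0.
\end{equation}

We measure time in units of $1/c_N$ generations and position in units of $c_N$ Morgans. A chromosome of $L$ Morgans thus has length $L/c_N$. Crossovers follow Haldane's Poisson model. To every chromosome $v$ of every generation we attach a stationary Markov chain $(\sigma_v(x))_{x\in\mathbb R}$ on $\{0,1\}$ that jumps at rate $c_N$. These chains, the \emph{meioses}, are independent of each other and of $\cP_N$. At position $x$, chromosome $v$ is a copy of chromosome number $\sigma_v(x)$ of the parent that transmitted $v$.

Fix $n\ge2$ and sample $n$ distinct chromosomes from generation $0$, independently of everything else. Let $T^N_x(i,j)$ be the rescaled time back to the most recent common ancestor of the $i$-th and the $j$-th of them at position $x$. The matrix $T^N_x$ encodes the gene tree at $x$, and we call $T^N=(T^N_x)_{x\ge0}$ the \emph{tree sequence}. We write $\|\cdot\|$ for the maximum norm of a matrix.

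The limit is described by the \emph{partitioning process} (see \cite{EPB,LMS}). Given finitely many genes, each with a position, this is the following Markov chain on their partitions, whose blocks we call \emph{lineages}. Each pair of lineages merges at rate $1$. Each lineage is cut in $dx$ at rate $dx$, and a cut at $x$ separates its genes to the left of $x$ from those to the right. The process is \emph{consistent}: its restriction to any subset of the genes is the partitioning process of that subset.

\emph{Hudson's tree sequence} $T=(T_x)_{x\ge0}$ is the stationary, piecewise constant process with the following finite-dimensional distributions \cite{Hudson,GM}. Take the genes $(i,x)$, where $i\in[n]=\{1,\dots,n\}$ and $x$ runs through a finite set. Start the partitioning process with one lineage for each $i$. Then $T_x(i,j)$ is the time at which $(i,x)$ and $(j,x)$ enter the same lineage. Each $T_x$ is a Kingman $n$-coalescent tree.

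\begin{theorem}\label{thm:main}
Assume \eqref{eq:Mohle}. For every $N$ one can construct $(\cP_N,T^N)$ and Hudson's tree sequence $T$ on one probability space, with $T$ independent of $\cP_N$, in such a way that
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\ \sup_{x\ge0}\ \EE\big\|T^N_x-T_x\big\|=0 .
\end{equation}
The probability that $T^N_x$ and $T_x$ have different labelled topologies then also tends to $0$ uniformly in $x$.

Conversely, if $n\ge3$ and $T^N_0$ converges in law to $T_0$, in particular if such couplings exist, then \eqref{eq:Mohle} holds.
\end{theorem}

The point of \eqref{eq:main} is that one coupling serves all loci. For any lengths $R_N$, the two tree sequences are close on all but a vanishing fraction of $[0,R_N]$. Since $T$ is independent of $\cP_N$, this is also a statement about the conditional law of $T^N$ given a typical pedigree.

The coupling extends to sequence data. Let $\mu$ be a locally finite measure on $[0,\infty)$ without atoms. Let each meiosis create mutations at the points of an independent Poisson process of intensity $c_N\mu$. A mutation that segregates in the sample is listed as $(x,A)$, where $x$ is its position and $\emptyset\ne A\subsetneq[n]$ is its set of carriers. Denote by $\cD^N_R$ the set of these pairs with $x\le R$. Let $\cD_R$ be the corresponding set when mutations fall on the branches of $T_x$ at rate $\mu(dx)$. Its expected size is $2\mu([0,R])\sum_{j<n}1/j$.

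\begin{corollary}\label{cor:data}
Assume \eqref{eq:Mohle}. There are $\varepsilon_N\to0$, not depending on $\mu$, and couplings in which $(\cD_R)_{R>0}$ is independent of $\cP_N$ and
\[
\EE\,\#\big(\cD^N_R\,\triangle\,\cD_R\big)\le\varepsilon_N\,\EE\,\#\cD_R\qquad\text{for all }R>0 .
\]
\end{corollary}

Our second corollary concerns statistics that are insensitive to changes in a small part of the genome. They need not be averages of local quantities.

\begin{corollary}\label{cor:stat}
Assume \eqref{eq:Mohle} and let $R_N\to\infty$ at any speed. Let $F_N$ be real functions of matrix-valued paths with
$|F_N(\mathbf t)-F_N(\mathbf t')|\le R_N^{-1}\int_0^{R_N}\|\mathbf t_x-\mathbf t'_x\|\,dx$. Then
\[
\lim_{N\to\infty}\EE\big|F_N(T^N)-\EE F_N(T)\big|=0 .
\]
\end{corollary}

Section~\ref{sec:disc} places these results in the literature and explains the method. Section~\ref{sec:ex} contains examples and open questions. In Section~\ref{sec:pfmain} we deduce the results from an estimate for a finite stretch of genome, Proposition~\ref{prop:block}. That estimate is proved in Sections~\ref{sec:pfblock} and \ref{sec:aux}. The appendix recalls the classical limit for finitely many loci.

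\subsection{Discussion}\label{sec:disc}

Kingman's single-locus theorem \cite{Kingman} was extended to a classification of haploid exchangeable models by M\"ohle and Sagitov \cite{MS01}. The diploid case is treated in \cite{MS03} for fixed couples and in \cite{BLS} in general. Recombination was introduced by Hudson \cite{Hudson}, see also Griffiths and Marjoram \cite{GM}. Birkner, Blath and Eldon \cite{BBE} obtained an ancestral recombination graph for a diploid model with large families. In these limits the scaled length of the region stays bounded.

For whole chromosomes the usual argument, which requires that at most one event happens per generation, breaks down. The simulations of Wiuf and Hein \cite{WH97} suggest that a sequence of scaled length $R$ has of the order of $R/\log R$ ancestors. In a Wright--Fisher population with $R$ of order $N$, many of them merge in every generation. Davies et al.\ \cite{Davies} studied such events. Nelson et al.\ \cite{Nelson} found that coalescent simulations of long regions misrepresent identity by descent and long-range linkage disequilibrium, especially in large samples. Theorem~\ref{thm:main} shows that for a fixed sample size all such discrepancies can be removed by slightly adjusting branch lengths and altering a vanishing fraction of the genome.

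Wakeley et al.\ \cite{Wakeley} stressed that genealogies at different loci should be conditioned on their common pedigree. Tyukin \cite{Tyukin} proved conditional convergence to Kingman's coalescent for a broad class of models. Alberti, Birkner, Fan and Wakeley \cite{ABFW} found the conditional limit for the models of \cite{BLS}, and Newman \cite{Newman} considered structured populations. These theorems describe one locus, and hence unlinked loci. Correlations between two linked loci in a diploid Wright--Fisher model are computed in \cite{Kogan}. As far as we know, no earlier theorem approximates the joint law of the trees along a chromosome of positive map length, even for the Wright--Fisher model averaged over pedigrees.

We add three remarks.
\begin{enumerate}[1.]
\item The convergence in \eqref{eq:main} is convergence in Ornstein's $\bar d$-distance \cite{Ornstein}, with $\|\cdot\|$ as the cost at a locus. It does not follow from convergence on bounded regions, even together with laws of large numbers for local statistics. To see this, repeat a piece of $T$ of length $R_N\to\infty$ periodically, with a random phase. The resulting sequence has both properties, but it cannot satisfy \eqref{eq:main}.

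\item The proof combines two mechanisms. Given the pedigree, the meioses form a Markov process along the genome, a viewpoint that goes back to Donnelly \cite{Donnelly}. We show that conditioning on the pedigree and on \emph{all} meioses at one position hardly changes the transition rates in a distant window (Lemma~\ref{lem:avg}). We also show that adjacent windows are nearly independent, although many mergers act on several of them at once (Lemma~\ref{lem:sim}). The reason is that the gene trees quickly forget a merger of two lineages whose genes are far apart (Lemma~\ref{lem:forget}).

\item Several ingredients are adapted from other work. The construction block by block is that of Ornstein's very weak Bernoulli property \cite{Ornstein}, and the comparison in Section~\ref{sec:pfblock} is of Lindeberg--Trotter type. The use of two copies in one environment comes from random walks in random environments \cite{BS} and is central in \cite{ABFW}. Lemma~\ref{lem:thin} is modelled on the approximation of the stationary partitioning process by Lambert, Mir\'o Pina and Schertzer \cite{LMS}. Weak dependence between distant loci is studied within the limit model in \cite{DPP,JFS}, and for its Markov approximations in \cite{Terhorst}. We do not use the results of these papers.
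\end{enumerate}

\section{Examples}\label{sec:ex}

\subsection{The diploid Wright--Fisher model}
If each child chooses a pair of distinct parents uniformly and independently, then $V_1$ is $\mathrm{Bin}(N,2/N)$-distributed. Hence $c_N=1/(2N)$ and $\EE[(V_1)_3]\le8$, so \eqref{eq:Mohle} holds. A chromosome of $L_N$ Morgans is approximated by Hudson's tree sequence on $[0,2NL_N]$, for every choice of $L_N$.

\subsection{Models with variable fertility}
Consider the model of \cite[Section~2.1]{BLS}, in which each individual has a random fitness, or that of \cite[Section~2.2]{BLS}, in which each couple has a random number of juveniles. If the fitness, respectively the number of juveniles, has finite variance, then the single-locus limit is Kingman's coalescent \cite[Propositions~2.3 and 2.5]{BLS}. The two parts of Theorem~\ref{thm:main} turn this into the whole-genome statement.

Bounded variance is not needed. Let $1/2<a<1$. In each generation give one random couple $\lfloor N^a\rfloor$ children, and let the other individuals produce the remaining children by Wright--Fisher sampling. Then $c_N\sim N^{2a-2}/4$ and $\EE[(V_1)_3]\sim2N^{3a-1}$, so \eqref{eq:Mohle} holds. Nearly all coalescences of a generation, at all loci, take place in the same two individuals. The limit is still Hudson's tree sequence.

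\subsection{Further remarks and possible extensions}
Positions are measured on the genetic map, so the recombination rate may vary arbitrarily along the physical sequence. Non-homologous chromosomes are conditionally independent given $\cP_N$. Using conditionally independent copies of our coupling, any number of them can be approximated by independent copies of $T$, with the same error.

We leave three questions open. The sample size is fixed here, and the proof gives no useful rate in $N$. Finally, we do not identify a whole-genome limit when \eqref{eq:Mohle} fails. By \cite{ABFW}, such a limit would have to depend on the pedigree through its large families. These create lineages with genes throughout the genome, for which Lemma~\ref{lem:thin} is not available.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main} and its corollaries}\label{sec:pfmain}

We assume \eqref{eq:Mohle}, except in the proof of the converse. Fix $\rho,\delta\in(0,1]$ and a multiple $t_*\ge1$ of $\delta$. Constants $C$ may depend on $n,\rho,\delta,t_*$, and constants $C_m$ also on the parameter $m$ below.

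\emph{Site} $z\in\mathbb Z$ is the position $\rho z$. From now on a gene is a pair $(i,z)\in[n]\times\mathbb Z$, and distances are counted in sites. A lineage is thus cut at rate $\rho$ between any two neighbouring sites. It \emph{meets} a set of sites if it has a gene there. Its \emph{span} is the distance between its outermost genes. Unless stated otherwise, partitioning processes start from the $n$ lineages that correspond to the sampled chromosomes.

The \emph{record} $Y^N_z$ lists the partitions of $[n]$ by common ancestry at site $z$ at the times $\delta,2\delta,\dots,t_*$. Records $Y_z$ of the partitioning process are defined in the same way. The Hamming distance between two finite sequences of records is the number of sites at which they differ. We write $\cW$ for the associated Wasserstein distance, that is, the least expected Hamming distance over all couplings.

A \emph{window} is a set of $m$ consecutive sites, and $\nu$ is the law of $(Y_z)$ in a window. Put
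\[
\omega=\big(\cP_N,(\sigma_v(0))_v\big).
\]

\begin{proposition}\label{prop:block}
For every sufficiently large $m$ there is $J\in\mathbb N$ such that
\[
\limsup_{N\to\infty}\ \EE\,\cW\Big(\mathcal L\big((Y^N_z)_{J<z\le J+Jm}\mid\omega\big),\ \nu^{\otimes J}\Big)\le Jm^{2/3}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m,J$ as in Proposition~\ref{prop:block} and put $P=J(m+1)$. For $q\ge0$, the $q$-th \emph{period} consists of the sites $qP<z\le(q+1)P$. Its first $J$ sites form a \emph{gap}, and the others form $J$ windows.

Condition on $\cP_N$ and on all meioses up to site $qP$. By the Markov property, the law of the records in the windows of period $q$ then depends only on $\omega_q=(\cP_N,(\sigma_v(\rho qP))_v)$. By stationarity, Proposition~\ref{prop:block} applies to this law. Given $\omega_q$ and these records, draw new records $\widehat Y_z$ according to an optimal coupling with $\nu^{\otimes J}$, using fresh randomness. The new records have law $\nu^{\otimes J}$ conditionally on $\cP_N$ and on the new records of all earlier periods. Hence $\widehat Y$ has independent windows, is independent of $\cP_N$, and has a law that does not depend on $N$.

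Count all gap sites as mismatches. For large $N$, the expected fraction of sites with $Y^N_z\ne\widehat Y_z$ is then at most $3m^{-1/3}$ in every period. By Lemma~\ref{lem:finite}, $Y^N$ converges in law to $Y$ in the product topology. A subsequential limit of $(Y^N,\widehat Y)$ is therefore a coupling of $Y$ and $\widehat Y$ with the same bound. We extend it to a coupling of $T$ and $\widehat Y$.

For $x>0$ put $z=\lceil x/\rho\rceil$. Let $\widehat T_x(i,j)$ be the first recording time at which $i\neq j$ are together in $\widehat Y_z$, or $t_*$ if there is none. Put $\widehat T_x(i,i)=0$, and $\widehat T_x=0$ if $z$ lies in a gap. We have $\|T^N_x-\widehat T_x\|\le\delta$ unless one of three things happens:
\begin{itemize}
\item there is a mismatch at $z$;
\item $\|T^N_{\rho z}\|>t_*$, which has probability at most $3/t_*$ for large $N$;
\item before time $t_*$, an ancestral line of site $z$ has a crossover between $x$ and $\rho z$, which has probability at most $n\rho t_*$.
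\end{itemize}
By Lemma~\ref{lem:finite}, for large $N$ any two ancestral lines of a site coalesce within unit time with probability at least $1/2$. So the second moments of $\|T^N_x\|$, like those of $\|T_x\|$ and $\|\widehat T_x\|$, are bounded in terms of $n$ alone. By the Cauchy--Schwarz inequality, the average of $\EE\|T^N_x-\widehat T_x\|$ over any period is at most
\begin{equation}\label{eq:eps}
\varepsilon:=\delta+C(n)\big(3m^{-1/3}+3/t_*+n\rho t_*\big)^{1/2}.
\end{equation}
The same bound holds with $T$ in place of $T^N$. We can make $\varepsilon$ as small as we like by choosing $\delta,t_*,\rho,m$ in this order.

Join the two couplings by drawing $T$ from its conditional law given $\widehat Y$, with fresh randomness. Then $T$ is independent of $\cP_N$. Finally, shift both $T^N$ and $T$ by one independent variable that is uniform on $[0,\rho P]$. Both sequences are stationary given $\cP_N$, so their conditional laws do not change. An interval of length $\rho P$ is covered by two periods. After the shift we therefore have $\EE\|T^N_x-T_x\|\le4\varepsilon$ for all $x$ and all large $N$. A diagonal choice gives \eqref{eq:main}.

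The tree $T_x$ is binary. It has the same topology as $T^N_x$ if $\|T^N_x-T_x\|$ is less than half the smallest difference between distinct entries of $T_x$. That difference is positive and its law does not depend on $x$. This gives the statement on topologies.

For the converse, follow three sampled chromosomes at position $0$. In each generation, two of the three lines have the same parent with probability at most $6c_N$. If this does not happen in the first generation, they are then in distinct individuals. From there all three reach the same chromosome in one step with probability $d_N=N\EE[(V_1)_3]/(32(N)_3)$. Considering the first generation with a shared parent, we obtain
\[
\PP\big(T^N_0(1,2)=T^N_0(1,3)=T^N_0(2,3)\big)\ge(1-6c_N)\frac{d_N}{6c_N}.
\]
This event defines a closed set of matrices, which has probability zero for $T_0$. Hence $d_N/c_N\to0$, which is \eqref{eq:Mohle}.
\end{proof}

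\begin{proof}[Proof of Corollary~\ref{cor:data}]
In a tree $\mathbf t$, the branch that subtends exactly the leaves in $A$ has length
\[
\lambda_A(\mathbf t)=\Big(\min_{i\in A,\,j\notin A}\mathbf t(i,j)-\max_{i,j\in A}\mathbf t(i,j)\Big)^+ .
\]
Given the pedigree and the trees, the mutations carried by $A$ form Poisson processes with intensities $\lambda_A(T^N_x)\mu(dx)$ and $\lambda_A(T_x)\mu(dx)$, independently for different $A$. Couple them so that they share a Poisson process with the smaller intensity. Since $\lambda_A$ is $2$-Lipschitz, the expected size of the symmetric difference is at most $2^{n+1}\mu([0,R])\sup_x\EE\|T^N_x-T_x\|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stat}]
Use the couplings before the random shift. By \eqref{eq:eps}, both $F_N(T^N)$ and $F_N(T)$ are within $\varepsilon+o(1)$ of $F_N(\widehat T)$ in $L^1$. The periods of $\widehat T$ are independent, and changing one of them changes $F_N(\widehat T)$ by at most $\rho Pt_*/R_N$. By the Efron--Stein inequality the variance of $F_N(\widehat T)$ is $O(1/R_N)$. Now let $\varepsilon\downarrow0$.
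\end{proof}

\subsection{Proof of Proposition~\ref{prop:block}}\label{sec:pfblock}

Divide the sites $J<z\le J+Jm$ into $J$ windows. Let $\Pi^N_t$ be the partition of their genes according to the ancestral chromosome in generation $\lfloor t/c_N\rfloor$. Let $X^{N,i}_t$ be its restriction to the $i$-th window, and put
\[
X^N_t=(X^{N,i}_t)_{i\le J},\qquad \cF_t=\sigma(\omega,\ X^N_u:u\le t).
\]
We write $\Pi$, $X^i$ and $X$ for the same objects in the partitioning process. Each $X^i$ is a Markov chain. Its rates $q(\pi,\pi')$ add up to at most $Cm^2$ in each state. Choose a time step $s=s_J$ with $\delta/s\in\mathbb N$ and $s\sim J^{-3/2}$ as $J\to\infty$.

We need two lemmas, which are proved in Section~\ref{sec:aux}. The first says that a window still has the correct rates when we condition on $\omega$ and on the past of all windows.

\begin{lemma}\label{lem:avg}
For fixed $m$ there are $\varepsilon_J\to0$ with the following property. Let $i\le J$, $t\in[m^{-3},t_*-s]$ and $\pi\ne\pi'$. Let $\phi=\phi_N$ be $\cF_t$-measurable with $|\phi|\le\ind\{X^{N,i}_t=\pi\}$. Then
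\[
\limsup_{N\to\infty}\Big|\EE\Big[\phi\,\big(\ind\{X^{N,i}_{t+s}=\pi'\}-s\,q(\pi,\pi')\big)\Big]\Big|\le\varepsilon_Js .
\]
\end{lemma}

The second controls mergers that act on two windows. Start the partitioning process of one window from $\pi$ and from $\pi'$, and take records at a finite set of times in $[0,t_*]$. Let $\dtv(\pi,\pi')$ and $\dw(\pi,\pi')$ be the suprema, over all such sets, of the total variation distance and of the distance $\cW$ between the laws of these records. For lineages $A,B$ of $\Pi_u$, let $X^i_u[A,B]$ be the state of window $i$ after merging them. It equals $X^i_u$ unless both lineages meet that window. Put
\[
\Theta_{i,l}(u)=\EE\sum_{\{A,B\}}\dtv\big(X^i_u,X^i_u[A,B]\big)\,\dw\big(X^l_u,X^l_u[A,B]\big),
\]
where the sum runs over all pairs of distinct lineages of $\Pi_u$.

\begin{lemma}\label{lem:sim}
For all sufficiently large $m$ and all $J$,
\[
\sum_{i<l}\int_{m^{-3}}^{t_*}\Theta_{i,l}(u)\,du\le Jm^{3/5}.
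\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
By Kantorovich duality on a finite space, the expectation in the proposition equals
\begin{equation}\label{eq:dual}
\EE\Big[f_\omega(Y^N)-\int f_\omega\,d\nu^{\otimes J}\Big],
\end{equation}
where $f_\omega$ depends measurably on $\omega$ and is $1$-Lipschitz for the Hamming distance.

Call the process in which the $J$ windows evolve independently the \emph{product chain}, and let $Q_s$ be its transition operator. For $t\in\{0,s,\dots,t_*-s\}$ define an $\cF_t$-measurable function $v_t$ as follows. Keep the true records at times up to $t$. Obtain the later records from the product chain started in $\xi=(\xi^i)_{i\le J}$ at time $t+s$. Let $v_t(\xi)$ be the mean of $f_\omega$ over this chain. Then \eqref{eq:dual} is the telescoping sum
\begin{equation}\label{eq:tele}
\sum_t\EE\big[v_t(X^N_{t+s})-Q_sv_t(X^N_t)\big].
\end{equation}
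Changing one coordinate of $\xi$ changes $v_t$ by at most $m$. Thus each term has limit superior at most $Cm^3Js$ as $N\to\infty$. For large $J$, the terms with $t<m^{-3}$ contribute at most $CJ$.

For the other terms, let $\nabla_iv_t(\xi;\pi')$ be the change in $v_t(\xi)$ when $\xi^i$ is replaced by $\pi'$. We claim that
\begin{equation}\label{eq:taylor}
\Big|v_t(\eta)-v_t(\xi)-\sum_i\nabla_iv_t(\xi;\eta^i)\Big|\le2\sum_{i<l}\dtv(\xi^i,\eta^i)\,\dw(\xi^l,\eta^l).
\end{equation}
Indeed, replace the coordinates one at a time. The expression on the left becomes a sum over $i<l$ of mixed second differences in the coordinates $i$ and $l$. In each of them, first integrate out the other windows and then take the difference in window $l$. This leaves a function of the records of window $i$ that is bounded by $\dw(\xi^l,\eta^l)$ in absolute value. The difference in window $i$ contributes the factor $2\dtv(\xi^i,\eta^i)$.

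Apply \eqref{eq:taylor} with $\xi=X^N_t$ to both parts of a term in \eqref{eq:tele}. A window of the product chain moves from $\pi$ to $\pi'\neq\pi$ in time $s$ with probability $sq(\pi,\pi')$, up to an error of at most $C_ms^2$. Use Lemma~\ref{lem:avg} with $\phi=m^{-1}\nabla_iv_t(X^N_t;\pi')\ind\{X^{N,i}_t=\pi\}$, and sum over $i,\pi,\pi'$. In the limit, the first-order parts differ by at most $C_mJs(\varepsilon_J+s)$.

For the product chain, the right-hand side of \eqref{eq:taylor} has mean at most $C_mJ^2s^2$. For the true process it is a deterministic function of $(X^N_t,X^N_{t+s})$. By Lemma~\ref{lem:finite}, its mean converges to the corresponding mean for $X$. The pair $(X^i,X^l)$ jumps more than once in $(t,t+s]$ with probability at most $C_ms^2$. A cut changes at most one window, so a single jump that changes both is a merger. The limiting mean is therefore at most $C_mJ^2s^2+2\sum_{i<l}\int_t^{t+s}\Theta_{i,l}(u)\,du$.

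Sum over $t$ and use Lemma~\ref{lem:sim}. The limit superior of \eqref{eq:dual} is at most
\[
J\big(C+2m^{3/5}+C_m(\varepsilon_J+Js)\big).
\]
This is less than $Jm^{2/3}$ if we first take $m$ large and then $J$.
\end{proof}

\subsection{Proofs of auxiliary results}\label{sec:aux}

Until Section~\ref{sec:pfavg} we deal only with the partitioning process. Put
\[
\beta=3/4,\qquad \ell=\lceil m^{1/100}\rceil,\qquad k_0=\big\lceil\exp\big((\log m)^{1/3}\big)\big\rceil .
\]
A probability is \emph{negligible} if it is $O(m^{-p})$ for every $p$. Negligible terms and factors $m^{o(1)}$ are uniform in all parameters other than $n,\rho,\delta,t_*$.

\subsubsection{The number and shape of lineages}

\begin{lemma}\label{lem:few}
Let $K_u$ be the number of lineages at time $u$ that meet a given interval of $L$ sites. For every $\kappa>0$ there is $c>0$ such that, for large $L$,
\[
\PP\Big(\sup_{u\le2t_*}K_u>\kappa L\Big)\le e^{-cL}.
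\]
\end{lemma}

\begin{proof}
We restrict the process to the interval. The assertion is trivial for $\kappa=n$. Suppose that the infimum $\kappa_*$ of the values for which it holds is positive, and let $0<\epsilon<\kappa_*/4$. Divide the interval into $\lceil1/\epsilon\rceil$ parts whose lengths differ by at most one. Let $K^j_u$ count the lineages that meet the $j$-th part. Outside an event of exponentially small probability, $\sum_jK^j_u\le(\kappa_*+\epsilon)L$ for all $u\le2t_*$. Stop the process when this fails.

Consider a time before stopping at which $K_u\ge(\kappa_*-2\epsilon)L$. At most $\sum_jK^j_u-K_u\le3\epsilon L$ lineages meet more than one part, and all others have span at most $\epsilon L$. So $K$ increases by one at rate at most $\rho(n+3)\epsilon L^2$. It decreases by one at rate $\binom{K_u}2\ge\kappa_*^2L^2/10$. For small $\epsilon$ the second rate is at least twice the first. Each excursion of $K$ above $(\kappa_*-2\epsilon)L$ then exceeds $(\kappa_*-\epsilon)L$ with probability at most $2^{2-\epsilon L}$. Since $K_0=n$, the expected number of excursions is at most the expected number of upward jumps, which is at most $2t_*\rho nL^2$. The assertion thus holds for $\kappa_*-\epsilon$, a contradiction.
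\end{proof}

Call a set of genes \emph{$(k,r)$-thin} if its sites can be covered by $k$ intervals of $r$ sites each.

\begin{lemma}\label{lem:thin}
If $r\ge\ell$ and $ru\ge\ell$, then all lineages of $X^i_u$ are $(k_0,r)$-thin, except with negligible probability.
\end{lemma}

\begin{proof}
Let $j=\lceil(\log m)^{3/4}\rceil$. Restrict the process to $j$ genes of the window at mutual distances at least $r$, and let $\mathsf Q$ be its generator matrix. Let $\mathsf t_k\le(2k)^k$ be the number of rooted binary trees with $k$ labelled leaves. For a set $I$ of these genes, let $\gamma(I)$ be the product of the distances between consecutive elements, with $\gamma(I)=1$ for a singleton. For a partition $\xi$ put
\[
\psi(\xi)=\prod_{I\in\xi}(2/\rho)^{|I|-1}\,\frac{\mathsf t_{|I|}}{\gamma(I)} .
\]
Suppose that $\xi$ is not the partition into singletons, and let $S\ge r$ be the sum of its spans. We bound the three parts of $(\psi\mathsf Q)(\xi)$.

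The outflow is at least $\rho S\psi(\xi)$.

For the inflow by mergers, split $I\in\xi$ into $I_1$ and $I_2$. The paths through $I_1$ and $I_2$, together with one connecting edge, form a spanning tree of $I$. The path through consecutive elements of $I$ minimises the product of edge lengths among spanning trees, by Kruskal's algorithm. Hence $\gamma(I)\le\gamma(I_1)\gamma(I_2)\operatorname{span}(I)$. Also $\sum_{\{I_1,I_2\}}\mathsf t_{|I_1|}\mathsf t_{|I_2|}=\mathsf t_{|I|}$. So this inflow is at most $\rho S\psi(\xi)/2$.

A cut that produces two given blocks at distance $d$ has rate $\rho d$, and their union has one extra factor $d$ in $\gamma$. So the inflow by cuts is at most $j^2\mathsf t_j\psi(\xi)$. Since $j^2\mathsf t_j=m^{o(1)}$, this is at most $\rho r\psi(\xi)/4$ for large $m$.

Altogether $(\psi\mathsf Q)(\xi)\le-\rho r\psi(\xi)/4$. Put $a=\max1/\psi\le m^j$. The function $(1+ae^{-\rho ru/4})\psi$ is a supersolution of the forward equation at every such $\xi$. It is at least $1$ when $u=0$, and at all times on the partition into singletons. It therefore dominates the law of the process. As $ru\ge\ell$, that law is at most $2\psi$ at time $u$.

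Sum over the choices of the $j$ genes. The expected number of such $j$-sets that lie within one lineage is at most $m(Cj\log m)^j$. A lineage that is not $(k_0,r)$-thin contains $k_0$ genes at mutual distances at least $r$, and hence at least $(k_0/j)^j$ such sets. The probability that there is such a lineage is at most
\[
m\,(Cj^2\log m/k_0)^j=\exp\big(-(1+o(1))(\log m)^{13/12}\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bridge}
Let the set of sites $U$ lie to the left of the set $U'$, at distance $D$. Let $G_u$ be the number of lineages that meet both at time $u$. Let $\mathcal A$ be the event that neither set is met by more than $\Lambda$ lineages up to time $u$. Then
\[
\EE\big[(G_u)_2\,;\mathcal A\big]\le\Big(ne^{-\rho Du}+\frac{\Lambda^2}{\rho D}\Big)^2 .
\]
\end{lemma}

\begin{proof}
The count $G$ increases only when a lineage meeting $U$ merges with one meeting $U'$, and then by one. As long as the bound $\Lambda$ holds, this happens at rate at most $\Lambda^2$. Cuts between $U$ and $U'$ decrease $G$ by one at rate $\rho DG$. So $G$ is dominated on $\mathcal A$ by an immigration--death process started from $n$. At time $u$ that process is the sum of a $\mathrm{Bin}(n,e^{-\rho Du})$ variable and an independent Poisson variable of mean at most $\Lambda^2/(\rho D)$. Its second factorial moment is at most its squared mean.
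\end{proof}

\subsubsection{Mergers of distant lineages are forgotten}

Let $\kappa=\kappa(\rho)\in(0,1)$ be the constant chosen in Step~3 below. Call a partition of genes in a window \emph{sparse} if every interval of $\ell$ sites is met by at most $\kappa\ell$ lineages. Let $p(\pi)$ be the probability that the process of the window, started from $\pi$, fails to be sparse at some time in $[0,t_*]$.

\begin{lemma}\label{lem:forget}
Let $r\ge\ell$. Suppose that $\pi'$ arises from the state $\pi$ of a window by merging two lineages at distance $d\ge0$, and that one of them is $(k_0,r)$-thin. Then
\[
\dtv(\pi,\pi')\le m^{o(1)}\Big(\frac r{r+d}\Big)^\beta+p(\pi),\qquad
\dw(\pi,\pi')\le k_0\,(r\wedge m)\,\dtv(\pi,\pi').
\]
\end{lemma}

\begin{proof}
Let $B_*$ be the thin lineage. It meets at most $k_0(r\wedge m)$ sites. By consistency, the records at all other sites have the same joint law under $\pi$ and $\pi'$. Couple them identically, and given them use a maximal coupling of the remaining records. This proves the second inequality. We prove the first in four steps.

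\smallskip\noindent\emph{Step 1: Reduction to a recursion.}
We \emph{kill} the records, replacing them by a cemetery symbol, if the restriction of the process to the genes outside $B_*$ fails to be sparse at some time up to the horizon. This has the same probability under $\pi$ and $\pi'$, and that probability is at most $p(\pi)$.

Let $B\subset B_*$, let $\zeta$ be a partition of all genes of the window outside $B$, and let $H\in\zeta\cup\{\emptyset\}$. Write $(\zeta,B,H)$ for the state in which $B$ is added to the \emph{host} $H$. If $H=\emptyset$, then $B$ is a lineage by itself.

Let $w_k$ be the least number $\ge1$ with the following property. Whenever $B\subset B_*$ is $(k,r)$-thin and has distance at least $d\ge1$ from $H\cup H'$, the killed records from $(\zeta,B,H)$ and $(\zeta,B,H')$ are within $w_k(r/d)^\beta$ in total variation. This is required for every horizon up to $t_*$ and all recording times. Put $w_0=1$. We will show that
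\begin{equation}\label{eq:rec}
w_k\le Ck_0^2(\log m)\,w_{\lfloor k/2\rfloor},\qquad1\le k\le k_0 .
\end{equation}
Then $w_{k_0}\le\exp(C(\log m)^{2/3})=m^{o(1)}$. The lemma follows, since its first bound is trivial for $d\le r$.

Put $r_1=nk_0r/\kappa$. In proving \eqref{eq:rec} we may assume $H\ne H'$ and $r_1<d\le m$. Cover the sites of $B$ by at most $k$ disjoint intervals of at most $r$ sites, whose endpoints are sites of $B$. Choose a gene $b\in B$ in a median interval. At most $\lfloor k/2\rfloor$ intervals lie on either side of that interval.

\smallskip\noindent\emph{Step 2: The coupling.}
We construct two processes $(\zeta_t,B_t,H_t)$ and $(\zeta_t,B_t,H'_t)$, in which $B_t$ decreases and always contains $b$. Both use the same merger clocks and the same cut clocks for the lineages of $\zeta_t$. Here each lineage has a cut clock between any two neighbouring sites, also outside its span. The set $B_t$ follows the clocks of its host, and has clocks of its own when the host is empty. When a host is cut, the new host is its part on the side of $b$, which may be empty.

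A cut may split $B_t$ in one of the two processes. We call it \emph{fatal} if it falls inside a covering interval, and a \emph{rupture} if it falls between two consecutive covering intervals. At a rupture, a set $B'\subset B_t$ is separated from $b$, together with the part $H''$ of the host on that side. We then \emph{intervene} in the other process, moving $B'$ to $H''$ there as well. After this we regard $H''\cup B'$ as a lineage of $\zeta_t$ and continue with $B_t\setminus B'$. By the choice of $b$, the set $B'$ is $(\lfloor k/2\rfloor,r)$-thin. Interventions do not affect the genes outside $B_*$.

Stop at the first time $\tau$ at which one of the following happens:
\begin{enumerate}[(a)]
\item $H_t=H'_t$, or the records are killed, or the horizon is reached;
\item a fatal cut occurs, or the distance from $B_t$ to $H_t\cup H'_t$ is at most $r_1$.
\end{enumerate}
Let $d_*$ be the smallest value of that distance during $[0,\tau]$.

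Before $\tau$ the two processes have the same records, because $B_t$ shares no site with either host. Fix a $[0,1]$-valued function of the killed records. For each process, consider the mean of this function under the undisturbed dynamics, given the present state and the records so far. Apart from interventions this is a martingale. In case (a) the two values agree at $\tau$.

Consider a rupture between two covering intervals at distance $\gamma$. The set $B'$ has distance at least $\gamma\wedge(d_*\vee r)$ from both its old and its new host. By the definition of $w_{\lfloor k/2\rfloor}$, the intervention changes the mean by at most $w_{\lfloor k/2\rfloor}r^\beta(\gamma^{-\beta}+(d_*\vee r)^{-\beta})$. Each of the fewer than $k$ spaces between covering intervals ruptures at most once. Denote their lengths by $\gamma_j$. By optional stopping, the total variation distance is at most
\begin{equation}\label{eq:cost}
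\PP(\text{(b) occurs})+w_{\lfloor k/2\rfloor}\,r^\beta\Big(\sum_j\gamma_j^{-\beta}\,\PP(\text{space $j$ ruptures})+k\,\EE(d_*\vee r)^{-\beta}\Big).
\end{equation}

\smallskip\noindent\emph{Step 3: The hosts soon coincide.}
We claim that an event whose rate is always at most $\lambda$ occurs during $(0,\tau]$ with probability at most
\begin{equation}\label{eq:rate}
C(\lambda/d)^\beta .
\end{equation}

Let $D_1,\dots,D_4$ be the distances from $b$ to the nearest gene of $H_t$ on its left and on its right, and likewise for $H'_t$. A distance is $\infty$ if there is no such gene. Put
\[
Z=\Big(\sum_{j=1}^4(D_j\vee r_1)^{-2}\Big)^{1/2},
\]
and set $Z=0$ when the hosts coincide or a fatal cut occurs. Initially $Z\le2/d$. Before $\tau$ we have $r_1<D:=\min_jD_j<\infty$ and $1/D\le Z\le2/D$.

Cuts and interventions never increase $Z$. At rate $\rho D\ge\rho/Z$, the host that attains $D$ is cut between $b$ and its nearest gene. This removes all genes of that host on one side of $b$, and reduces $Z^2$ by at least a quarter. So cuts contribute at most $-2c_1Z^{\beta-1}$ to the drift of $Z^\beta$, where $2c_1=\rho(1-(3/4)^{\beta/2})$.

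Next let $y\ge r_1$. By sparsity, at most $\kappa(2y+1+\ell)\le4\kappa y$ lineages of $\zeta_t$ have a gene outside $B_*$ within distance $y$ of $b$. At most $|B_*|\le nk_0r\le\kappa y$ lineages contain a gene of $B_*$. So at most $5\kappa y$ lineages come within distance $y$ of $b$. A merger of one host with a lineage at distance $y'$ from $b$ increases $Z^2$ by at most $2(y'\vee r_1)^{-2}$. Mergers therefore contribute at most
\[
10\kappa\int_0^\infty\big((Z^2+2y^{-2})^{\beta/2}-Z^\beta\big)\,dy
=10\kappa Z^{\beta-1}\int_0^\infty\big((1+2y^{-2})^{\beta/2}-1\big)\,dy
\]
to the drift. The last integral is finite because $\beta<1$. Choose $\kappa$ so small that this contribution is at most $c_1Z^{\beta-1}$.

It follows that $Z^\beta_{t\wedge\tau}+c_1\int_0^{t\wedge\tau}Z_u^{\beta-1}du$ is a supermartingale. Hence
\[
\PP\Big(\sup_{t\le\tau}Z_t>1/\lambda\Big)\le(2\lambda/d)^\beta
\]
and
\[
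\lambda\,\EE\int_0^\tau\ind\{Z_t\le1/\lambda\}\,dt\le\lambda^\beta\,\EE\int_0^\tau Z_t^{\beta-1}dt\le(2\lambda/d)^\beta/c_1 .
\]
The second line bounds the probability that the event occurs while $Z\le1/\lambda$. This proves \eqref{eq:rate}.

\smallskip\noindent\emph{Step 4: Conclusion.}
Fatal cuts have rate at most $2\rho kr$, and space $j$ ruptures at rate at most $2\rho\gamma_j$. For $r\le y<d$, the event $d_*\le y$ requires a host to merge with a lineage that has a gene within distance $y$ of $B$. There are at most $3nky$ such genes. So \eqref{eq:rate} gives $\PP(d_*\le y)\le C(ky/d)^\beta$, and
\[
\EE(d_*\vee r)^{-\beta}\le d^{-\beta}+\beta\int_r^dy^{-\beta-1}\PP(d_*\le y)\,dy\le Ck(\log m)\,d^{-\beta}.
\]
In the same way, (b) has probability at most $C(kr_1/d)^\beta$, and each term of the sum in \eqref{eq:cost} is at most $Cd^{-\beta}$. Inserting these bounds in \eqref{eq:cost} yields \eqref{eq:rec}.
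\end{proof}

\subsubsection{Mergers that act on two windows}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
Fix $i$ and $u\in[m^{-3},t_*]$. We always have $\dtv\le1$ and $\dw\le m$. Apply Lemma~\ref{lem:bridge} to the windows $i$ and $l$ with $\Lambda=nm$, and use $e^{-y}\le1/y$. This gives $\Theta_{i,l}(u)\le Cm^7/D^2$, where $D\ge(l-i-1)m$. So the windows with $l-i>m^{10}$ contribute at most $C$ to $\sum_{l>i}\Theta_{i,l}(u)$.

Now let $l-i\le m^{10}$ and $r=\lceil\ell t_*/u\rceil$, so that $r\ge\ell$ and $\ell\le ru\le2\ell t_*$. Divide each window into consecutive \emph{cells} of $r$ sites, the last of which may be shorter. Except with negligible probability, the windows $i$ and $l$ have the following three properties.
\begin{enumerate}[(i)]
\item All lineages of $X^i_u$ and $X^l_u$ are $(k_0,r)$-thin.
\item $p(X^i_u)\le1/m$ and $p(X^l_u)\le1/m$.
\item Up to time $u$, none of their cells is met by more than $\ell^2$ lineages.
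\end{enumerate}
Property (i) is Lemma~\ref{lem:thin}. For (ii), the Markov property and Lemma~\ref{lem:few} show that $\EE p(X^i_u)\le me^{-c\ell}$. For (iii), the number of lineages meeting a cell is at most $n$ plus the number of pairs of genes $(j,z),(j,z+1)$ in the cell that have ever been separated. Cuts that separate a new pair occur at rate at most $n\rho r$, and each separates at most $n$ pairs. So this number is stochastically dominated by $n+n\,\mathrm{Poisson}(2n\rho\ell t_*)$.

The sum that defines $\Theta_{i,l}$ never exceeds $n^2m^3$. The exceptional events thus contribute $o(1)$, even after summing over $l$.

Assume (i)--(iii), and let $A,B$ be lineages that both meet both windows. Choose cells $c,c'$ of window $i$ that contain a closest pair of sites of $A$ and $B$ in that window, with $c'\le c$. Choose cells $e\le e'$ of window $l$ in the same way. Differences of cells are counted in cells. By Lemma~\ref{lem:forget}, the pair $\{A,B\}$ contributes at most
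\[
m^{o(1)}(r\wedge m)\,(1+c-c')^{-\beta}(1+e'-e)^{-\beta}.
\]
Here the terms from (ii) have been absorbed, since $(r/(r+d))^\beta\ge1/m$.

Let $D(c,e)$ be the distance between $c$ and $e$ in sites. Apply Lemma~\ref{lem:bridge} to $U=c\cup c'$ and $U'=e\cup e'$ with $\Lambda=2\ell^2$, and note that $e^{-\rho Du}\le r/(\rho D)$. On the event (iii), the expected number of pairs assigned to these four cells is at most $C\ell^8(1\wedge r/D(c,e))^2$. The sums over $c'$ and $e'$ each give a factor of at most $Cm^{1-\beta}$. Therefore
\[
\sum_{l>i}\Theta_{i,l}(u)\le C+m^{1/2+o(1)}\ell^8\,(r\wedge m)\sum_{c,e}\Big(1\wedge\frac r{D(c,e)}\Big)^2,
\]
where $c$ runs over the cells of window $i$ and $e$ over all cells to the right of that window.

If $r\le m$, any $r$ consecutive sites meet at most three cells. The last sum is then at most $C\sum_{j=0}^m\sum_{j'\ge0}(1+j+j')^{-2}\le C\log m$. If $r>m$, the cells are the windows and the sum is at most $Cr/m$. In both cases
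\[
\sum_{l>i}\Theta_{i,l}(u)\le m^{1/2+o(1)}\ell^8r\le m^{0.59+o(1)}/u .
\]
Integrating over $u\in[m^{-3},t_*]$ and summing over $i$ proves the lemma.
\end{proof}

\subsubsection{Conditioning on the pedigree and on one locus}\label{sec:pfavg}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
In this proof $o_N(1)$ refers to $N\to\infty$ with everything else fixed, uniformly in $\phi$. By Lemma~\ref{lem:finite}, window $i$ changes more than once during $(t,t+s]$ with probability at most $C_ms^2+o_N(1)$. This settles the case $q(\pi,\pi')=0$.

\smallskip\noindent\emph{Cuts.}
Let $\pi'$ arise by cutting a lineage between two of its consecutive sites $z<z'$, so that $q(\pi,\pi')=\rho(z'-z)$. Choose a gene of this lineage. Consider the event that its ancestral line has a crossover between $z$ and $z'$ during $(t,t+s]$. Crossovers are independent of $\omega$ and of the meioses of other generations. So the conditional probability of this event given $\cF_t$ is deterministic, and it tends to $1-e^{-sq(\pi,\pi')}$.

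On $\{X^{N,i}_t=\pi\}$ this event coincides with $\{X^{N,i}_{t+s}=\pi'\}$, unless the lineages of the window have at least two incidents during $(t,t+s]$. An incident is a crossover within the window or a shared parent. Two incidents have probability at most $C_ms^2+o_N(1)$, by the estimates in the appendix. The claim for cuts follows.

\smallskip\noindent\emph{Mergers.}
Let $\pi'$ arise by merging the lineages of the genes $a$ and $b$. Let $\mathcal M$ be the event that $a$ and $b$ are on different chromosomes at time $t$ and on the same chromosome at some time in $(t,t+s]$. Up to an error $C_ms^2+o_N(1)$, we have to compare $\EE[\phi\ind_{\mathcal M}]$ with $s\,\EE\phi$. Fix $L>0$ and put $t_0=t-L/J$. We take $J$ so large that $t_0\ge m^{-3}/2$.

\smallskip\noindent\emph{Step 1: A quiet interval.}
Let $\mathcal Q$ be the event that, during $[t_0,t]$,
\begin{itemize}
\item the lineages of $a$ and $b$ in $\Pi^N$ do not change, and
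\item each of the two ancestral lines has a crossover between the sites $0$ and $J$.
\end{itemize}
The second requirement fails with probability at most $2e^{-\rho L}+o_N(1)$.

For the first we may pass to the limit $\Pi$. Let $K_u$ be its number of lineages. Lemma~\ref{lem:few} gives $\sup_{u\le t_*}\EE K_u=o(J)$ as $J\to\infty$. For $\epsilon>0$, let $y(u)$ be the probability that the lineage of $a$ extends more than $\epsilon J$ sites to the right of $a$. Then $y'\le-\rho\epsilon Jy+\EE K_u$. So $y(u)\to0$ as $J\to\infty$, uniformly in $a$ and in $u\in[m^{-3}/2,t_*]$. The same holds on the left. The expected span of the lineage is therefore $o(J)$. It changes at a rate of at most $K_u$ plus $\rho$ times its span, and $t-t_0=L/J$. The same applies to $b$. We conclude that, uniformly in $i,t,a,b$,
\begin{equation}\label{eq:quiet}
\limsup_{N\to\infty}\PP(\mathcal Q^c)\le\eta_J,\qquad\text{where }\lim_{J\to\infty}\eta_J=2e^{-\rho L}.
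\end{equation}

\smallskip\noindent\emph{Step 2: Decoupling.}
Let $\cG$ be generated by $\omega$ and the meioses up to time $t_0$. Let $\mathcal S$ be the event that $a$ and $b$ are on different chromosomes at $t_0$. Let $B$ be the union of their lineages in $\Pi^N_{t_0}$.

From $t_0$ on, generate the meioses from two families that are independent copies given $\omega$. A chromosome uses the first family if it carries a gene of $B$, and the second family otherwise. This choice is determined by the generations already traced, so the law of the system is unchanged. The genes of $B$ always follow the first family. The other genes follow the second until one of them shares a chromosome with a gene of $B$.

View $\phi$ as a function of $\omega$ and of the path of $X^N$ up to $t$, which vanishes unless window $i$ ends in $\pi$. Let $\widetilde\phi$ be its value on the following path. Up to $t_0$ it is the true path. Afterwards the lineages in $B$ are frozen, and all other genes follow the second family. Then $\widetilde\phi=\phi$ on $\mathcal Q$, and $|\widetilde\phi|\le\ind_{\mathcal S}$.

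Let $\theta$ be the first time from $t_0$ on at which $a$ and $b$ share a chromosome. Let $\mathcal E$ be the event that $\theta\in(t,t+s]$ and that the second requirement in $\mathcal Q$ holds. Put $h=\PP(\mathcal E\mid\cG)$. Given $\cG$, the event $\mathcal E$ depends only on the first family and $\widetilde\phi$ only on the second. So $\EE[\widetilde\phi\ind_{\mathcal E}]=\EE[\widetilde\phi h]$.

We have $\mathcal E\subset\mathcal M$, and $\phi\ind_{\mathcal M}=\widetilde\phi\ind_{\mathcal E}$ on $\mathcal Q$. The event $\mathcal Q$ depends only on the pedigree and the meioses up to time $t$. Given these, $\mathcal M$ has probability at most $s+c_N$. Together with \eqref{eq:quiet} this yields
\begin{equation}\label{eq:decouple}
\big|\EE[\phi\ind_{\mathcal M}]-s\,\EE\phi\big|\le4\eta_Js+\EE\big[|h-s|\,;\mathcal S\big]+o_N(1).
\end{equation}
Since $\mathcal S\cap\mathcal Q\cap\mathcal M\subset\mathcal E$, Lemma~\ref{lem:finite} applied at time $t$ also gives
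\begin{equation}\label{eq:first}
\EE[h\,;\mathcal S]\ge(1-e^{-s})\big(\PP(\mathcal S)-\eta_J\big)-o_N(1).
\end{equation}

\smallskip\noindent\emph{Step 3: The second moment.}
Given $\omega$, the reflected meioses $(\sigma_v(-x))_{x\ge0}$ are an independent copy of $(\sigma_v(x))_{x\ge0}$. At time $t_0$ place genes $a'$ and $b'$ on the chromosomes of $a$ and $b$, at the reflected sites. Define $\theta'$ and $\mathcal E'$ for them by reflection. Then $\EE[h^2;\mathcal S]=\PP(\mathcal E\cap\mathcal E'\cap\mathcal S)$.

On $\mathcal E$, the crossover on the line of $a$ leaves $a$ on a chromosome without primed genes, and likewise for $b$. The only exceptions need a second crossover or a shared parent in the same generation, and they have probability $o_N(1)$. By Lemma~\ref{lem:finite} it suffices to consider the partitioning process started at $t_0$ from $\{a,a'\},\{b,b'\}$. We must bound the probability that $\theta,\theta'\in(t,t+s]$ and that each of $a,b$ is free of primed genes at some time in $[t_0,t]$.

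Each of $\theta,\theta'$ occurs at rate $1$. So the case $\theta\ne\theta'$ has probability at most $s^2$.

For the case $\theta=\theta'$, let $\chi_a(u)$ be the indicator that the lineage of $a$ contains a primed gene at time $u$ but was free of primed genes at some earlier time. It jumps up at rate at most $2$ and down at rate at least $\rho J$. So $\EE\chi_a(u)\le2/(\rho J)$. Define $\chi_b$ likewise. Before $\theta$ the two indicators cannot jump up together. Thus $y(u)=\PP(\chi_a(u)=\chi_b(u)=1,\ \theta>u)$ satisfies
\[
y(t_0)=0,\qquad y'\le-\rho Jy+2\EE\chi_a+2\EE\chi_b ,
\]
and $y\le8/(\rho J)^2$. If $\theta=\theta'$ on the event in question, then both indicators equal $1$ just before $\theta$. This case therefore has probability at most $8s/(\rho J)^2$. We have shown that
\[
\EE[h^2;\mathcal S]\le s^2\,\PP(\mathcal S)+Cs/J^2+o_N(1).
\]

Combining this with \eqref{eq:first}, we obtain
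\[
\EE\big[(h-s)^2;\mathcal S\big]\le s^2\Big(2\eta_J+s+\frac C{sJ^2}\Big)+o_N(1).
\]
Insert this in \eqref{eq:decouple} and recall that $sJ^2\to\infty$. The error divided by $s$ has a bound that does not depend on $i,t,\pi,\pi',\phi$ and tends to $8e^{-\rho L}+2e^{-\rho L/2}$ as $J\to\infty$. Since $L$ was arbitrary, the lemma follows.
\end{proof}

\appendix
\section{The limit for finitely many loci}

The following statement is classical in substance, compare \cite{Hudson,BBE,BLS}. We include a proof in the form needed above. Probabilities here average over the pedigree.

\begin{lemma}\label{lem:finite}
Assume \eqref{eq:Mohle}. Place finitely many genes with fixed positions on arbitrary chromosomes of one generation. On the time scale $1/c_N$, their partition by ancestral chromosome converges weakly in the Skorohod space to the partitioning process with the same initial partition. The convergence is uniform in the placement.
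\end{lemma}

\begin{proof}
The two chromosomes of an individual come from different parents. Two chromosomes in distinct individuals come from the same parent with probability $N\EE[(V_1)_2]/(4(N)_2)=2c_N$. In that case two genes on them reach the same chromosome with probability $1/2$.

Three chromosomes in distinct individuals come from one parent with probability $N\EE[(V_1)_3]/(8(N)_3)=o(c_N)$. For four such chromosomes, two given disjoint pairs have two different common parents with probability at most
\[
CN^{-4}\,\EE\Big[\Big(\sum_i(V_i)_2\Big)^2\Big]\le CN^{-3}\,\EE\sum_i\big((V_i)_3+(V_i)_2\big)=o(c_N).
\]
Here we used the Cauchy--Schwarz inequality and $\sum_iV_i=2N$.

Crossovers are independent of the pedigree. A chromosome has one in a given interval of length $x$ with probability $xc_N+O(c_N^2)$. In a bounded region, two crossovers on the occupied chromosomes in one generation have probability $O(c_N^2)$. So does a crossover together with a shared parent.

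Call a placement \emph{dispersed} if the occupied chromosomes lie in distinct individuals. By the above, from a dispersed placement the partition has one-step transition probabilities $I+c_N\mathsf Q+o(c_N)$, where $\mathsf Q$ is the generator of the partitioning process. From any placement, the probability that the partition changes or that the next placement is not dispersed is $O(c_N)$. Among the first $O(1/c_N)$ generations, the expected number of placements that are not dispersed is thus $O(1)$. The probability that the partition changes from one of them is $O(c_N)$. On bounded time intervals the process can therefore be coupled, with probability $1-o(1)$, to the Markov chain with transition matrix $I+c_N\mathsf Q$. That chain converges to the partitioning process.
\end{proof}

\end{document}
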